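\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Estimating the matrix $p \rightarrow q$ norm by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guth, Maldague, and Urschel showed that testing an $m\times n$ matrix $A$ on its rows and on a leading right singular vector determines its $2\to q$ norm within a factor of $(2m^{1/q})^{\frac{q-2}{2(q-1)}}$, and they deduced estimates for $p\to q$ norms. We give a short proof of these results from duality and H\"older's inequality. The proof compares the $2$-, $q$-, and $\infty$-norms of one vector in the range of $AA^*$. It needs no case analysis, decomposition, or choice of parameter. It also removes the constant $2$, so that the guarantee for the $2\to4$ norm, for instance, becomes $m^{1/12}$ rather than $\sqrt[3]{2}\,m^{1/12}$.
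\end{abstract}

\maketitle

\section{Introduction}

The $p\to q$ norm of a matrix $A\in\C^{m\times n}$ is its norm as an operator from $\ell_p$ to $\ell_q$,
\[
\|A\|_{p\to q}:=\max_{x\in\C^n\setminus\{0\}}\frac{\|Ax\|_q}{\|x\|_p}.
\]
This family includes the spectral norm ($2\to2$), the Grothendieck problem ($\infty\to1$), and the hypercontractive norms ($2\to q$ with $q>2$), which are tied to small-set expansion and to quantum separability \cite{BBH}. Few of these norms are known to be computable in polynomial time, so one looks for a short list of test vectors, at least one of which comes reasonably close to the maximum. Guth, Maldague, and Urschel \cite{GMU} found that the rows of $A$ and one singular vector form such a list. The purpose of this note is to give a simpler proof of their theorem.

Our argument borrows a classical idea from analysis: to bound an operator on a Hilbert space, study $AA^*$ in place of $A$. This idea underlies the Hal\'asz--Montgomery large value estimates, Bombieri's form of Bessel's inequality \cite{Bom}, and Tomas's restriction theorem \cite{Tom}. See \cite[Section 5]{Guth} for a survey, and \cite{Ban} for an appearance in the setting of matrix $p\to q$ norms. It suits the present problem for a simple reason. If $r_i=A^*e_i$ is the conjugate transpose of the $i$th row of $A$, then the vectors $Ar_i$ computed by the algorithm of \cite{GMU} are exactly the columns of $AA^*$.

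We write $\langle a,b\rangle=b^*a$, so that $(Ax)_i=\langle x,r_i\rangle$, and we write $p^*$ for the exponent conjugate to $p$. Besides H\"older's inequality, we use three textbook facts. The first is duality,
\begin{equation}\label{eq:dual}
\|A\|_{p\to q}=\max_{\|x\|_p=\|z\|_{q^*}=1}|\langle Ax,z\rangle|=\|A^*\|_{q^*\to p^*}.
\end{equation}
The other two compare the norms of a vector $u\in\C^d$:
\begin{gather}
\|u\|_s^s=\sum_{i}|u_i|^{2}\,|u_i|^{s-2}\le\|u\|_2^2\,\|u\|_\infty^{s-2}\qquad(2\le s<\infty),\label{eq:three}\\
\|u\|_t\le\|u\|_s\le d^{\frac1s-\frac1t}\|u\|_t\qquad(1\le s\le t\le\infty).\label{eq:two}
\end{gather}

\subsection{Hardness Results}
Constant-factor approximations are not expected in general. For $2<q\le p$ they are NP-hard, by a theorem of Bhaskara and Vijayaraghavan \cite{BV}. Barak et al.\ \cite{BBH} ruled them out in polynomial time for the $2\to4$ norm under the exponential time hypothesis, and Bhattiprolu et al.\ \cite{BGG} did so for $2<p<q$ under a different complexity assumption.

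\subsection{Existing Algorithms}
Semidefinite programming gives a constant-factor approximation when $q\le2\le p$ \cite{Nes}. Steinberg \cite{Ste} treated the other exponents by interpolation. For the $2\to q$ norm this amounts to applying \eqref{eq:three} to $u=Ax$, which gives
\begin{equation}\label{eq:ste}
\|A\|_{2\to q}^q\le\|A\|_{2\to2}^2\,\|A\|_{2\to\infty}^{q-2}
\end{equation}
and an approximation factor of $m^{(q-2)/q^2}$. Guth, Maldague, and Urschel lowered the exponent to $\frac{q-2}{2q(q-1)}$ by testing every row. More recently, Hopkins and Tiegel \cite{HT} obtained the factor $n^{\frac14-\frac1{2q}}$ for real matrices and even $q$, by a different algorithm that solves eigenvalue problems for a family of auxiliary matrices. Neither of these two guarantees contains the other. When $q=4$, that of \cite{HT} is the better one once $m$ exceeds about $n^{3/2}$.

\subsection{Our Results}
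From now on $A\in\C^{m\times n}$ is nonzero and $2\le q<\infty$. Let $v$ be any right singular vector for the largest singular value of $A$, and set
\[
S=\{v,r_1,\dots,r_m\},\qquad M_p(T)=\max_{x\in T\setminus\{0\}}\frac{\|Ax\|_q}{\|x\|_p},\qquad\gamma=\frac{q-2}{2q(q-1)}.
\]
Thus $M_p(T)$ is the lower bound for $\|A\|_{p\to q}$ supplied by a finite test set $T$. The central estimate is the following.

\begin{theorem}\label{thm:2q}
For every $q\ge2$,
\[
\|A\|_{2\to q}\le m^{\gamma}\,M_2(S).
\]
\end{theorem}

One further test vector extends it to all $p$.

\begin{theorem}\label{thm:pq}
Let $q\ge2$, and let $y\ne0$ satisfy $\|Ay\|_q=\|A\|_{1\to q}\|y\|_1$. Then
\begin{align*}
\|A\|_{p\to q}&\le\big(m^{\gamma}\,n^{\frac1p-\frac12}\big)^{\frac{2(p-1)}{p}}\,M_p(S\cup\{y\})&&\text{if }1\le p\le2,\\
\|A\|_{p\to q}&\le m^{\gamma}\,n^{\frac12-\frac1p}\,M_p(S)&&\text{if }p\ge2.
\end{align*}
\end{theorem}

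Theorems 1.1 and 1.2 of \cite{GMU} follow on replacing $m^\gamma$ by the larger quantity
\[
(2m^{\frac1q})^{\frac{q-2}{2(q-1)}}=c_q\,m^\gamma,\qquad\text{where}\quad c_q=2^{\frac{q-2}{2(q-1)}}.
\]
We also recover the two finer, matrix-dependent estimates of that paper, its Lemma 2.1 and Theorem 3.1, again without $c_q$. They appear below as \eqref{eq:fine} and Theorem \ref{thm:fine}.

The test set and the exponents are due to \cite{GMU}. Our contribution is the proof and the smaller constant. The original proof takes a maximizer $w$ and a threshold $\lambda$, and distinguishes two cases according to whether some $|\langle w,r_i\rangle|$ exceeds $\lambda\|A\|_{2\to\infty}$. If none does, it applies \eqref{eq:three}. If one does, it splits $w$ into its projection onto that row and a remainder, estimates the remainder, and absorbs it. The two outcomes are then balanced by optimizing $\lambda$. We replace all of this by a single application of \eqref{eq:three}, to a vector of the form $AA^*z$.

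Section \ref{sec:2q} proves Theorem \ref{thm:2q} and shows that its constant is nearly optimal. Section \ref{sec:pq} derives the finer estimates and Theorem \ref{thm:pq}. None of the proofs relies on the works cited above.

\section{Bounding the $2\to q$ Norm}\label{sec:2q}

Everything rests on one inequality, in which the dimensions of $A$ do not appear.

\begin{lemma}\label{lm:key}
For every $q\ge2$,
\[
\|A\|_{2\to q}^{2(q-1)}\le\|A\|_{2\to2}^2\,\max_i\|Ar_i\|_q^{q-2}.
\]
\end{lemma}

\begin{proof}
Let $N=\|A\|_{2\to q}$. By \eqref{eq:dual}, there is a vector $z$ with $\|z\|_{q^*}=1$ and $\|A^*z\|_2=N$. Put $u=AA^*z$, so that $\|u\|_2\le N\|A\|_{2\to2}$. H\"older's inequality gives
\[
N^2=\langle u,z\rangle\le\|u\|_q\qquad\text{and}\qquad|u_i|=|\langle A^*z,r_i\rangle|=|\langle z,Ar_i\rangle|\le\|Ar_i\|_q.
\]
Therefore
\[
N^{2q}\le\|u\|_q^q\le\|u\|_2^2\,\|u\|_\infty^{q-2}\le N^2\,\|A\|_{2\to2}^2\,\max_i\|Ar_i\|_q^{q-2}.\qedhere
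\]
\end{proof}

The singular vector controls the first factor in the lemma, and the rows control the second.

\begin{proof}[Proof of Theorem \ref{thm:2q}]
Scale $A$ so that $M_2(S)=1$. By \eqref{eq:two}, we have $\|A\|_{2\to2}=\|Av\|_2/\|v\|_2\le m^{\frac12-\frac1q}$. For each $i$,
\[
\|r_i\|_2^2=(Ar_i)_i\le\|Ar_i\|_q\le\|r_i\|_2,
\]
so $\|r_i\|_2\le1$ and hence $\|Ar_i\|_q\le1$. Lemma \ref{lm:key} now gives $\|A\|_{2\to q}^{2(q-1)}\le m^{\frac{q-2}{q}}$.
\end{proof}

The two proofs can be compared directly. The unit vector $w=A^*z/N$ attains the $2\to q$ norm, and our bound on $u_i$ says that $|\langle w,r_i\rangle|\le\|Ar_i\|_q/N$. The projection argument of \cite{GMU} reaches this inequality with an extra factor of $2$, which is the source of $c_q$. That a maximizer can be written in the form $A^*z/N$ is well known, and is the basis of Boyd's power method \cite{Boyd}.

\subsection{Examples}
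The following examples concern sharpness and are not used in any proof. Lemma \ref{lm:key} holds with equality for the identity matrix, and also for a single column of $m$ ones, where both sides equal $m^{2(q-1)/q}$.

To test Theorem \ref{thm:2q}, we adapt the construction in \cite[Section 2.1]{GMU} and keep track of constants. Fix $q>2$. For a positive integer $k$, let
\[
b=(4k)^{-\frac1{2q}},\qquad a=\big(4^{-\frac1q}-b^2\big)^{\frac12},\qquad\ell=\big\lceil(1+kb^2)^{\frac q{q-2}}\big\rceil,
\]
and, writing $\mathbf 1_d$ for a column of $d$ ones, consider
\[
A=\begin{bmatrix}aI_k&b\mathbf 1_k&0\\0&0&\ell^{-1/q}\mathbf 1_\ell\end{bmatrix},\qquad m=k+\ell,\quad n=k+2.
\]
The squared spectral norm of the upper block is $a^2+kb^2<1+kb^2$, while that of the lower block is $\ell^{(q-2)/q}\ge1+kb^2$. So $v$, like each of the last $\ell$ rows, is a multiple of $e_{k+2}$, and $\|Ae_{k+2}\|_q=1$. For $i\le k$,
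\[
\|Ar_i\|_q^q=\frac14+\frac{k-1}{4k}<\frac12=\|r_i\|_2^q.
\]
Hence $M_2(S)=1$. As $k\to\infty$, we have $m=(1+o(1))(k^{q-1}/4)^{\frac1{q-2}}$, and so
\[
\|A\|_{2\to q}\ge\|Ae_{k+1}\|_q=(k/4)^{\frac1{2q}}=(1+o(1))\,(m/4)^\gamma.
\]
Setting $t=q-2$ and using $t^2+2\ge2\sqrt2\,t$, we find that
\begin{equation}\label{eq:gamma}
2\gamma=\frac{t}{t^2+3t+2}\le3-2\sqrt2.
\end{equation}
Thus the bound of Theorem \ref{thm:2q} cannot be lowered by any constant factor greater than $4^\gamma\le2^{3-2\sqrt2}<1.13$.

\section{Bounding the $p\to q$ Norm}\label{sec:pq}

\subsection{From $p=2$ to General $p$}
Let $r_j$ have the largest $2$-norm among $r_1,\dots,r_m$, and write $R=\|r_j\|_2=\|A\|_{2\to\infty}$ and $M=M_2(S)$. By the definition of $M$,
\[
\max_i\|Ar_i\|_q\le RM\qquad\text{and}\qquad\|A\|_{2\to2}\le\frac{\|Av\|_2}{\|Av\|_q}\,M.
\]
Substituting these into Lemma \ref{lm:key} gives
\begin{equation}\label{eq:fine}
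\|A\|_{2\to q}\le\left[\frac RM\right]^{\frac{q-2}{2(q-1)}}\left[\frac{\|Av\|_2}{\|Av\|_q}\right]^{\frac1{q-1}}M,
\end{equation}
which is \cite[Lemma 2.1]{GMU} without the factor $c_q$. We pass to other values of $p$ as in \cite{GMU}. The operator interpolation inequality quoted there needs no appeal to the Riesz--Thorin theorem, since on the dual side it is just \eqref{eq:three} again.

\begin{theorem}\label{thm:fine}
Let $q\ge2$, let $y$ be as in Theorem \ref{thm:pq}, and set
\[
\beta=\left[\frac{\|Ar_j\|_\infty}{\|Ar_j\|_q}\right]^{\frac{q-2}{2(q-1)}}\left[\frac{\|Av\|_2}{\|Av\|_q}\right]^{\frac1{q-1}},\qquad\kappa=\max_{x\in S\setminus\{0\}}\frac{\|x\|_p}{\|x\|_2}.
\]
Then
\begin{align*}
\|A\|_{p\to q}&\le\left[\frac{\|y\|_p}{\|y\|_1}\right]^{\frac{2-p}p}(\beta\kappa)^{\frac{2(p-1)}p}\,M_p(S\cup\{y\})&&\text{if }1\le p\le2,\\
\|A\|_{p\to q}&\le n^{\frac12-\frac1p}\,\beta\kappa\,M_p(S)&&\text{if }p\ge2.
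\end{align*}
\end{theorem}

\begin{proof}
Since $R^2=(Ar_j)_j\le\|Ar_j\|_\infty$ and $RM\ge\|Ar_j\|_q$, we have $R/M\le\|Ar_j\|_\infty/\|Ar_j\|_q$. So \eqref{eq:fine} yields
\begin{equation}\label{eq:beta}
\|A\|_{2\to q}\le\beta\,M_2(S)\le\beta\kappa\,M_p(S).
\end{equation}
If $p\ge2$, then $\|A\|_{p\to q}\le n^{\frac12-\frac1p}\|A\|_{2\to q}$ by \eqref{eq:two}, and the claim follows.

If $1\le p\le2$, put $\theta=2/p^*=2(p-1)/p$, so that $1-\theta=(2-p)/p$. For every $z\in\C^m$,
\[
\|A^*z\|_{p^*}\le\|A^*z\|_\infty^{1-\theta}\,\|A^*z\|_2^{\theta}.
\]
This is trivial for $p=1$, and is \eqref{eq:three} with $s=p^*$ otherwise. Maximizing over $\|z\|_{q^*}=1$, and using \eqref{eq:dual} and then \eqref{eq:beta}, we obtain
\[
\|A\|_{p\to q}\le\|A\|_{1\to q}^{1-\theta}\,\|A\|_{2\to q}^\theta\le\left[\frac{\|y\|_p}{\|y\|_1}\,M_p(\{y\})\right]^{1-\theta}\big[\beta\kappa\,M_p(S)\big]^\theta.
\]
Both $M_p(\{y\})$ and $M_p(S)$ are at most $M_p(S\cup\{y\})$, which completes the proof.
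\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
By \eqref{eq:two}, we have $\beta\le m^\gamma$, $\|y\|_p\le\|y\|_1$, and $\kappa\le\max\{1,n^{\frac1p-\frac12}\}$. Insert these bounds into Theorem \ref{thm:fine}.
\end{proof}

In particular, for $p\le2\le q$, the factor in Theorem \ref{thm:pq} is at most $\max\{m,n\}^{\alpha}$, where, by \eqref{eq:gamma},
\[
\alpha=\frac{\theta(1+2\gamma-\theta)}2\le\frac{(1+2\gamma)^2}8\le3-2\sqrt2.
\]
This recovers the worst-case exponent of \cite{GMU}, now with leading constant $1$.

\subsection{The Bound in Practice}
The algorithm is unchanged, so the smaller constant comes at no computational cost. For a matrix with $10^6$ rows, the guaranteed ratio for the $2\to4$ norm falls from $3.985$ to $3.163$. Moreover, the computable upper bound in Lemma \ref{lm:key} is never worse than the interpolation bound \eqref{eq:ste}. To see this, write \eqref{eq:ste} as $\|A\|_{2\to q}\le U$, where $U^q=\|A\|_{2\to2}^2R^{q-2}$. Then $\|Ar_i\|_q\le RU$ for every $i$, so the right-hand side of Lemma \ref{lm:key} is at most $U^{2(q-1)}$.

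\end{document}
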